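\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cInd}{\mathrm{c\text{-}Ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}

\title[Higher $\sL$-invariants for $\GL_3(\Q_p)$: a short proof]{A short proof of local-global compatibility for the dilogarithmic $\sL$-invariant of $\GL_3(\Q_p)$}
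\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qian constructed a three-parameter family $\Sigma^{\min,+}(\lambda,\sL_1,\sL_2,\sL_3)$ of locally analytic representations of $\GL_3(\Q_p)$, whose third parameter is defined through the $p$-adic dilogarithm. He showed that exactly one member embeds in a non-critical Steinberg eigenspace of the completed cohomology of a definite unitary group. We give a shorter proof under the same hypotheses. The local part is reduced to one computation with the Casimir operator of $\GL_2$. The global part is reduced to the vanishing of $p$-arithmetic cohomology on the constituents that are not locally algebraic. Each invariant is then the solution of one linear equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec: intro}

Let $F$ be an imaginary quadratic field, $p$ a prime split in $F$, and $\mathbb G_{/\Q}$ a unitary group with $\mathbb G\times_\Q F\cong\GL_3$ and $\mathbb G(\mathbb R)$ compact. A place of $F$ above $p$ identifies $\mathbb G(\Q_p)$ with $G:=\GL_3(\Q_p)$. Fix a finite extension $E$ of $\Q_p$ and a tame level $U^p=\prod_{\ell\ne p}U_\ell$. Let $\widehat S(U^p,E)$ be the Banach space of continuous $E$-valued functions on $\mathbb G(\Q)\backslash\mathbb G(\mathbb A^\infty)/U^p$. It carries commuting actions of $G$ and of the Hecke algebra $\mathbb T$ at the set $D(U^p)$ of split primes $\ell\neq p$ where $U_\ell$ is maximal. An absolutely irreducible continuous representation $\rho:\mathrm{Gal}(\overline F/F)\to\GL_3(E)$, unramified above $D(U^p)$, defines a maximal ideal $\fm\subset\mathbb T$. We write $\rho_p$ for the restriction of $\rho$ at the chosen place.

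When $\rho_p$ is semi-stable and non-critical with $N^2\ne0$, its Hodge filtration has three parameters. In \cite{Qia19}, Qian found three parameters in $\widehat S(U^p,E)^{\an}[\fm]$ as well. We reprove his construction and his main theorem.

For a dominant weight $\lambda$, let $L$ be the algebraic representation of highest weight $\lambda$, and put $S=L\otimes\St_3^\infty$ and $V_i=L\otimes v_{P_i}^\infty$. The remaining notation is explained in Section~\ref{subsec: notation}. In a diagram, subobjects are on the left and a line indicates a non-split extension.

\begin{theo}[Propositions~\ref{prop: min} and~\ref{prop: two copies}]\label{theo: local}
To $\lambda$ and $\sL_1,\sL_2,\sL_3\in E$ is attached a locally analytic representation $\Sigma^{\min}(\lambda,\sL_1,\sL_2,\sL_3)$ of $G$ with socle $S$, of the form
\begin{equation}\label{picture}
\vcenter{\xymatrix@R=6pt{
& v_1^{\an}\ar@{-}[r]\ar@{-}@/^1.2pc/[rrr] & C_{s_1,s_1}\ar@{-}[r] & V_2\ar@{-}[r]\ar@{-}[ddr] & L\\
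\St^{\an}\ar@{-}[ur]\ar@{-}[dr] &&&&\\
& v_2^{\an}\ar@{-}[r]\ar@{-}@/_1.2pc/[rrr] & C_{s_2,s_2}\ar@{-}[r] & V_1\ar@{-}[r]\ar@{-}[uur] & L}}
\end{equation}
Its isomorphism class determines $(\sL_1,\sL_2,\sL_3)$.
\end{theo}

The representation and its parameters are those of \cite{Qia19}; see Remark~\ref{rema: same}. A local construction of Breuil adds four constituents to it, none of them locally algebraic. The result is $\Sigma^{\min,+}(\lambda,\sL_1,\sL_2,\sL_3)$.

\begin{theo}[Theorem~\ref{theo: main}]\label{theo: global}
Suppose that
\begin{enumerate}
\item $\rho$ is absolutely irreducible and unramified above $D(U^p)$;
\item $\widehat S(U^p,E)^{\rm alg}[\fm]\neq0$;
\item $\rho_p$ is semi-stable, with $N^2\ne0$ and Hodge--Tate weights $k_1>k_2>k_3$;
\item $\rho_p$ is non-critical in the sense of \cite[Remark~6.1.4]{Bre19};
\item a single automorphic representation contributes to $\widehat S(U^p,E)^{\rm alg}[\fm]$.
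\end{enumerate}
Put $\lambda=(k_1-2,k_2-1,k_3)$ and $\eta=(\mathrm{ur}(\alpha)\varepsilon^2)\circ\det$, where $\alpha,p^{-1}\alpha,p^{-2}\alpha$ are the Frobenius eigenvalues of $\rho_p$ and $\varepsilon$ is the cyclotomic character. Then $\Sigma^{\min,+}(\lambda,\sL_1,\sL_2,\sL_3)\otimes\eta$ embeds in $\widehat S(U^p,E)^{\an}[\fm]$ for exactly one triple $(\sL_1,\sL_2,\sL_3)\in E^3$. For this triple, restriction is an isomorphism
\[
\Hom_G\big(\Sigma^{\min,+}(\lambda,\sL_1,\sL_2,\sL_3)\otimes\eta,\ \widehat S(U^p,E)^{\an}[\fm]\big)\xrightarrow{\ \sim\ }\Hom_G\big(S\otimes\eta,\ \widehat S(U^p,E)^{\an}[\fm]\big).
\]
\end{theo}

We follow the statement and normalizations of \cite[Section~7]{Qia19}. The condition $p\ge5$ listed in the introduction of that paper plays no role in our arguments.

\subsection{The two simplifications}

Let $\Sigma^+$ consist of the first three columns of (\ref{picture}). The invariant $\sL_3$ specifies a line in the plane $\Ext^2_G(L,\Sigma^+)$. To turn this line into a representation, one needs the cup product
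\[
\Ext^1_G(V_j,\Sigma^+)\longrightarrow\Ext^2_G(L,\Sigma^+)
\]
to be bijective. Qian proves injectivity and computes both sides. This and the ensuing construction rest on tables of $\Ext$-groups between irreducible representations and on a long series of d\'evissages \cite[Sections~4--6]{Qia19}. We prove \emph{surjectivity} instead. Every class in the target is parabolically induced from a Levi subgroup, so it suffices to solve the problem there. On the Levi subgroup it is the injectivity of a map between two four-dimensional spaces, which the Casimir operator detects.

For the global statement, \cite{Qia19} follows \cite[Sections~6.2 and~6.4]{Bre19}. It extends an embedding step by step, by lifting Hecke eigenvectors and applying an adjunction theorem, and it takes uniqueness from Breuil's argument. We use instead one cohomological functor $h^\bullet$, the $\fm$-part of $p$-arithmetic cohomology. It vanishes on every constituent that is not locally algebraic. On $S$, $V_i$ and $L$ it is concentrated in degree $0$, $1$ and $2$ respectively. Existence, uniqueness and the isomorphism of $\Hom$-spaces then come out of the same long exact sequences.

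\subsection{Earlier work and what is quoted}

Simple $\sL$-invariants in this setting are due to Breuil for $\GL_2$, and to Schraen \cite{Schr11} and Ding \cite{Ding19} in higher rank. The dilogarithm class is due to Schraen. The use of infinitesimal characters to exclude extensions for $\GL_2$ is taken from \cite[Section~3]{Qia19}, where it is credited to Ding. Our argument in Section~\ref{sec: GL2} is a shortened form of it, followed by a dimension count.

Defining an automorphic $\sL$-invariant as the kernel of a pairing with $p$-arithmetic cohomology is the approach of Gehrmann \cite{Geh21}, after Darmon and Spie\ss. Its extension to higher $\Ext$-groups is discussed in \cite[Section~1.2]{Qia25}. The resolution in Lemma~\ref{lemm: Koszul} is that of Kohlhaase and Schraen \cite{KS12}, generalized by Tarrach \cite{Tar22} and applied to simple $\sL$-invariants in \cite{GR22}. We include a direct proof of the case we need. Extension across constituents that are not locally algebraic was obtained by adjunction in \cite{Bre19} and \cite{BH20}. Like Qian, we do not compare $\sL_3$ with the Hodge filtration; see \cite{BD20} for results of that kind.

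No result of \cite{Qia19} is used in our proofs, nor is any local-global theorem of \cite{Bre19}, \cite{BD20} or \cite{BH20} on extending embeddings. Beyond the general theory recalled in Sections~\ref{subsec: notation} and~\ref{subsec: formal}, we quote the following, all of which \cite{Qia19} uses too:
\begin{itemize}
\item the semi-stable representation of $\GL_2(\Q_p)$ (Theorem~\ref{theo: GL2 input});
\item the description of the parameters (Theorem~\ref{theo: Schraen});
\item the classical vectors and the finite slope characters of the eigenspace (Theorem~\ref{theo: global input}).
\end{itemize}
Section~\ref{subsec: branches} quotes two further local constructions. They serve only to define the four extra constituents and to locate the copies of $L$ in (\ref{picture}).

\subsection{Sketch of content}

Section~\ref{sec: prelim} fixes notation and recalls the parameters. Section~\ref{sec: GL2} contains the Casimir computation. Section~\ref{sec: exact} deduces the cup product isomorphism and constructs the representations. Section~\ref{sec: global} proves Theorem~\ref{theo: global}.

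\section{Preliminary}\label{sec: prelim}

\subsection{Some notation}\label{subsec: notation}

Throughout, $\{i,j\}=\{1,2\}$. Let $B=TN$ be the lower triangular Borel subgroup of $G$, $\overline N$ the upper unipotent subgroup and $Z$ the centre. Let $P_i\supset B$ be the maximal parabolic subgroup whose Levi factor $M_i$ has Weyl group $\{1,s_i\}$; thus $M_1=\GL_2(\Q_p)\times\Q_p^\times$. We write $\Ind$ for locally analytic induction and $i_P^G$ for smooth induction, both unnormalized. A weight $\mu$ gives a character $\delta_\mu$ of $T$. For $y$ in the Weyl group, $|y|$ is its length and $\chi_y:=|\delta_{y\cdot0}|$; for instance $\chi_{s_1}=|\cdot|^{-1}\otimes|\cdot|\otimes1$.

The \emph{exponents} of a smooth representation $\pi$ are the characters occurring in the coinvariants $\pi_N$. The constituents of $i_B^G\chi_y$ and their exponents are
\begin{equation}\label{exponents}
1:\ \chi_1=1,\qquad v_{P_j}^\infty=(i_{P_j}^G1)/1:\ \chi_{s_i},\ \chi_{s_js_i},\qquad \St_3^\infty:\ \chi_{s_1s_2s_1}.
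\end{equation}

Fix $\lambda=(\lambda_1\ge\lambda_2\ge\lambda_3)$. Let $L$ and $L_{M_i}$ be the algebraic representations of $G$ and $M_i$ of highest weight $\lambda$. For $x$ in the Weyl group and $\chi$ one of the $\chi_y$, put
\[
I(x,\chi)=\Ind_B^G(\delta_{x\cdot\lambda}\chi),\qquad F(x,\chi)=\mathcal F_B^G(L(-x\cdot\lambda),\chi),
\]
where $\mathcal F$ is the Orlik--Strauch functor and $L(-x\cdot\lambda)$ is the simple module of highest weight $-x\cdot\lambda$ with respect to $B$. The main theorem of \cite{OS15}, with the structure of the Verma modules of $\mathfrak{gl}_3$, gives the following.
\begin{itemize}
\item[(O1)] $I(x,\chi)$ is multiplicity free and contains $F(x,\chi)$. The quotient has a filtration with graded pieces $F(x',\chi)$, $x'>x$. Moreover $F(1,\chi)=L\otimes i_B^G\chi$.
\item[(O2)] For $\pi$ smooth of finite length, $\Ind_{P_i}^G(L_{M_i}\otimes\pi)$ contains $L\otimes i_{P_i}^G\pi$, with quotient $\mathcal F_{P_i}^G(L(-s_j\cdot\lambda),\pi)$.
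\item[(O3)] For $x\neq1$ we have $F(x,\chi_y)=\mathcal F_P^G(L(-x\cdot\lambda),i_{B\cap M}^M\chi_y)$, where $M\in\{T,M_1,M_2\}$ is the largest standard Levi subgroup for which $x\cdot\lambda$ is dominant and $P=MB$. Either it is irreducible, and is called $C_{x,y}$, or it has two constituents $C^1_{x,y}$ and $C^2_{x,y}$, coming from a character and a twisted Steinberg representation of $M$. In the second case $F(x,\chi_{sy})$, with $s$ the reflection of $M$, has the same two constituents in the opposite order.
\end{itemize}
Let $\Omega^-$ be the set of irreducible representations in (O3). We call $x$ the \emph{type} of such a representation. Put $\Omega=\Omega^-\cup\{L,V_1,V_2,S\}$ and
\begin{gather*}
C_i=C_{s_i,s_i}=F(s_i,\chi_{s_i}),\qquad I_B=I(1,1),\qquad I_i=\Ind_{P_i}^GL_{M_i},\\
v_i^{\an}=I_i/L,\qquad\St^{\an}=I_B/(I_1+I_2).
\end{gather*}
Then $v_i^{\an}$ contains $V_i$ with quotient $C^1_{s_j,1}$. The constituents of $\St^{\an}$ are $S$, $C^2_{s_1,1}$, $C^2_{s_2,1}$ and five whose type has length at least $2$. Its socle is $S$ (see \cite[Section~3.3]{BD20} and the introduction of \cite{Ding19}).

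\subsection{Formal properties}\label{subsec: formal}

For $H\in\{G,M_i,T\}$, the groups $\Ext^k_H$ are computed on strong duals, in the category of modules over the distribution algebra of $H$ on which $Z$ acts through the character dual to $\delta_\lambda|_Z$. For admissible representations, $\Ext^1_H$ classifies the admissible extensions on which $Z$ acts by $\delta_\lambda$ \cite[Lemme~2.1.1]{Bre19}. An extension \emph{of $A$ by $A'$} has $A'$ as a subobject. Put
\[
\fX=\Hom_{\rm cont}(T/Z,E),\qquad\dim\fX=4.
\]
For $\varphi\in\fX$, let $E_\varphi$ be $E[\epsilon]/\epsilon^2$ with $T$ acting by $1+\varphi\epsilon$. We use two standard tools.

\smallskip
\emph{Locally algebraic representations} \cite[Section~4]{Schr11}. For $H\in\{G,M_i\}$ and smooth representations $\pi,\pi'$ of $H/Z$ of finite length, there is a spectral sequence
\begin{equation}\label{alg ss}
\Ext^a_{H/Z,\rm sm}(\pi,\pi')\otimes H^b(\mathrm{Lie}(H/Z),E)\Rightarrow\Ext^{a+b}_H(L_H\otimes\pi,L_H\otimes\pi'),
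\end{equation}
where $L_G=L$. The same holds with $Z$ replaced by the full centre of $H$. For $G$, the $\Ext$-groups of degree at most $2$ are therefore the smooth ones. Index $\St_3^\infty,v_{P_i}^\infty,1$ by the sets $\emptyset,\{i\},\{1,2\}$. By \cite{Dat06} and \cite{Or05}, the smooth $\Ext^k$ between two of these is a line if $k$ is the size of the symmetric difference of their indices, and is zero otherwise. The same rule holds for $\mathrm{PGL}_2$.

\smallskip
\emph{Frobenius reciprocity} (\cite[Section~6]{ST05}, \cite[Section~4]{Schr11}, \cite[(44), (45)]{Bre19}). For a standard parabolic subgroup $P=MN_P$ there is a spectral sequence
\[
\Ext^a_M\big(H_b(\mathfrak n_P,L)\otimes\pi_{N_P},U\big)\Rightarrow\Ext_G^{a+b}(L\otimes\pi,\Ind_P^GU),
\]
functorial in $U$, and similarly for $B\cap M_i\subset M_i$. It requires the condition (FIN) of \cite{ST05} on $U$. That condition holds for finite-dimensional representations and principal series, and passes from two terms of a short exact sequence to the third; this covers every $U$ below. By Kostant's theorem, the centre of $M$ acts on the irreducible summands of $H_\bullet(\mathfrak n_P,L)$ by distinct algebraic characters. Also $\Ext^\bullet_T(\delta,\delta)=\wedge^\bullet\fX$. Hence, if the exponents of $\pi$ are distinct,
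\begin{equation}\label{Borel}
\Ext^k_G(L\otimes\pi,I(x,\chi))=\begin{cases}\wedge^{k-|x|}\fX&\text{if $\chi$ is an exponent of $\pi$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The same formula holds for $M_i$. For $k=1$ and $x=1$, the class $\varphi\in\fX$ is the pull-back to $L\otimes\pi$ of the self-extension induced from $\delta_\lambda\chi\otimes E_\varphi$.

\smallskip
Let $W_j=L\otimes W_j^\infty$ be the non-split extension of $L$ by $V_j$. For $M=M_i$ put $S_M=L_M\otimes\St_2^\infty$ and $W_M=L_M\otimes i_{B\cap M}^M\chi_{s_i}$. The latter is the non-split extension of $L_M$ by $S_M$, and its exponents are $1$ and $\chi_{s_i}$.

\begin{lemm}\label{lemm: W}
Let $M=M_i$.
\begin{enumerate}
\item The groups $\Ext^k_G(W_j,S)$ and $\Ext^k_M(W_M,S_M)$, and their smooth analogues, vanish for all $k$.
\item If the centre of $M$ acts on $U$ by $\delta_\lambda$, then, functorially in $U$,
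\[
\Ext_G^k(L,\Ind_{P_i}^GU)=\Ext^k_M(L_M,U),\qquad\Ext_G^k(W_j,\Ind_{P_i}^GU)=\Ext^k_M(W_M,U).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
(i) The contragredient of $W_j^\infty$ is $i_P^G1$ for a maximal parabolic subgroup $P$. So the smooth group is $\Ext^k_{\rm sm}(\St_3^\infty,i_P^G1)=\Ext^k_{\rm sm}((\St_3^\infty)_{N_P},1)$. It vanishes because the centre of the Levi factor acts on $(\St_3^\infty)_{N_P}$ by a non-trivial character. The argument for $M$ is the same, with $B\cap M$ in place of $P$. Now apply (\ref{alg ss}).

(ii) Only $b=0$ contributes to the spectral sequence, and only the part of $\pi_{N_{P_i}}$ whose exponents are trivial on the centre of $M$. For $\pi=W_j^\infty$ this part has exponents $1$ and $\chi_{s_i}$, so it has a non-zero map to $i_{B\cap M}^M\chi_{s_i}$. If the image were $\St_2^\infty$, then $W_j^\infty$ would map non-trivially to $i_{P_i}^G\St_2^\infty$. This is impossible, since the cosocle $1$ of $W_j^\infty$ is not a constituent of that representation. So the map is an isomorphism.
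\end{proof}

\begin{lemm}\label{lemm: table}
Let $A\in\{L,V_1,V_2,W_1,W_2\}$.
\begin{enumerate}
\item If $C\in\Omega^-$ has type $x$, then $\Ext^1_G(A,C)$ has dimension at most $1$, and it vanishes if $|x|\ge2$.
\item $\Ext^k_G(L,C_i)=0$ for all $k$, and $\Ext^1_G(V_i,C_i)=0$.
\item $\Ext^1_G(V_m,C^1_{s_j,1})=\Ext_G^1(V_m,v_i^{\an})=0$ for $m=1,2$.
\end{enumerate}
\end{lemm}

\begin{proof}
Use (O1), (\ref{Borel}) and descending induction on $|x|$. This shows that $\Ext^k_G(A,F(x,\chi))$ vanishes if $k<|x|$ or if $\chi$ is not an exponent, and has dimension at most $1$ if $k=|x|$. By (O3), each $C$ of type $x$ is a subobject of some $F(x,\chi)$. The quotient receives no non-zero map from $A$, so $\Ext^1_G(A,C)\subset\Ext^1_G(A,F(x,\chi))$. For $C^1_{s_j,1}$ we may take $\chi=1$. All the claims now follow from (\ref{exponents}) and $\Ext^1_G(V_m,V_i)=0$.
\end{proof}

\begin{lemm}\label{lemm: no quotient}
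If $P\neq G$ and $U$ is locally algebraic of finite length, then $\Ind_P^GU$ has no irreducible locally algebraic quotient.
\end{lemm}

\begin{proof}
The representation is generated by the functions with compact support in the open cell. On these, the highest root vector acts as the derivative $\partial/\partial u_{13}$, which is surjective. On an irreducible locally algebraic representation it acts nilpotently.
\end{proof}

\subsection{Logarithm and dilogarithm}\label{subsec: log}

Let $\log_0$ be the $p$-adic logarithm with $\log_0(p)=0$, and $\log_\sL=\log_0-\sL\,\mathrm{val}_p$. Fix $\sL_1,\sL_2\in E$ and define $\psi_i\in\fX$ by $\psi_i(t)=\log_{\sL_i}(t_i^{-1}t_{i+1})$.

Let $M=M_i$ and $I_M(x,\chi)=\Ind_{B\cap M}^M(\delta_{x\cdot\lambda}\chi)$. The representations $\St_M^{\an}=I_M(1,1)/L_M$ and $Q_M=I_M(1,\chi_{s_i})/S_M$ fit into exact sequences
\begin{equation}\label{GL2 sequences}
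0\to S_M\to\St_M^{\an}\to I_M(s_i,1)\to0,\qquad0\to L_M\to Q_M\to I_M(s_i,\chi_{s_i})\to0
\end{equation}
with irreducible ends. The quotient
\begin{equation}\label{J}
J_M=\Ind_{B\cap M}^M(\delta_\lambda\otimes E_{\psi_i})/\epsilon L_M
\end{equation}
is an extension of $I_M(1,1)$ by $\St_M^{\an}$. Let $\Sigma_M\subset J_M$ be the preimage of $L_M$.

\begin{theo}[{see \cite[Section~3.2]{BD20}}]\label{theo: GL2 input}
There is an extension $\Sigma_M^+$ of $Q_M$ by $\St_M^{\an}$ in which the preimage of $L_M$ is $\Sigma_M$. It is uniserial, with successive constituents $S_M$, $I_M(s_i,1)$, $L_M$, $I_M(s_i,\chi_{s_i})$.
\end{theo}

Induce $\Sigma_M^+$ to $G$ and push out along $\Ind_{P_i}^G\St_M^{\an}=I_B/I_i\twoheadrightarrow\St^{\an}$. The result is an extension of $\Ind_{P_i}^GQ_M$ by $\St^{\an}$. We have $\Ext^1_G(L,\St^{\an})=0$ by \cite[Proposition~5.6]{Schr11}, so the subobject $L\subset I_i\subset\Ind_{P_i}^GQ_M$ lifts uniquely. Let $X_i$ be the quotient by this lift. It has a filtration
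\begin{equation}\label{X}
\St^{\an}\subset\Sigma_i\subset\Sigma_i^+\subset X_i\quad\text{with graded pieces}\quad v_i^{\an},\quad C_i,\quad I(s_i,\chi_{s_i})/C_i.
\end{equation}
Let $\Sigma$ be the amalgamated sum of $\Sigma_1$ and $\Sigma_2$ over $\St^{\an}$, and $\Sigma^+$ that of $\Sigma_1^+$ and $\Sigma_2^+$.

Let $\kappa:\wedge^2\fX=\Ext^2_G(L,I_B)\to\Ext^2_G(L,\St^{\an})$ be the natural map, and put
\[
\mathbf b=\kappa\big(\mathrm{val}_p(t_1^{-1}t_2)\wedge\mathrm{val}_p(t_2^{-1}t_3)\big).
\]
Being built from smooth characters, $\mathbf b$ comes from the line $\Ext^2_G(L,S)$. In \cite[Section~5.3]{Schr11}, the function $li_2(z)+\frac12\log_0(z)\log_0(1-z)$ is shown to define a degree two class for $\GL_2$. Induction from $P_1$ turns it into a class $\mathbf D\in\Ext^2_G(L,\St^{\an})$, denoted $\iota_1(D_0)$ in \cite{Qia19}. We need only the following facts.

\begin{theo}[Schraen]\label{theo: Schraen}\leavevmode
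\begin{enumerate}
\item Replace $\log_{\sL_i}$ by any $\psi\in\Hom_{\rm cont}(\Q_p^\times,E)$ in the definition of $\Sigma_i$, and take the preimage of $V_i$. This gives an isomorphism $\Hom_{\rm cont}(\Q_p^\times,E)\cong\Ext^1_G(V_i,\St^{\an})$, under which $E\,\mathrm{val}_p$ is the image of $\Ext^1_G(V_i,S)$.
\item The map $\Ext^2_G(L,I_B/I_i)\to\Ext^2_G(L,\St^{\an})$ is surjective for $i=1,2$.
\item $\Ext^1_G(L,\Sigma)$ is a line, and the images of $\mathbf b$ and $\mathbf D$ form a basis of $\Ext^2_G(L,\Sigma)$.
\end{enumerate}
\end{theo}

For (i) see \cite[(5.70), (5.71)]{Schr11}; in this form it is the first theorem of \cite{Ding19}. Part (iii) is \cite[Corollary~5.17]{Schr11}. Part (ii) is contained in \cite[(5.57)]{Schr11}: the target is spanned by the image of $\kappa$ and the dilogarithm class induced from either $P_i$. (One can also see (ii) directly. The cokernel embeds in $\Ext^3_G(L,v_j^{\an})$. This group vanishes because $\Ext^4_G(L,L)=0$ and $\Ext^3_G(L,L)\to\Ext^3_G(L,I_j)$ is the restriction isomorphism $H^3(\mathfrak{sl}_3,E)\to H^3(\mathfrak{sl}_2,E)$.)

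\section{A vanishing result for $\GL_2(\Q_p)$}\label{sec: GL2}

In this section $M=M_i$, so that $M/Z\cong\GL_2(\Q_p)$, and $Z_M$ is the centre of $M$.

\begin{prop}\label{prop: GL2}
The map $\Ext^2_M(W_M,\St_M^{\an})\to\Ext^2_M(W_M,\Sigma_M^+)$ is zero.
\end{prop}

\begin{proof}
Consider the exact sequence
\[
\Ext^1_M(W_M,\Sigma_M^+)\xrightarrow{\ r\ }\Ext^1_M(W_M,Q_M)\to\Ext^2_M(W_M,\St_M^{\an})\to\Ext^2_M(W_M,\Sigma_M^+).
\]
By Lemma~\ref{lemm: W}(i), (\ref{GL2 sequences}) and (\ref{Borel}), the two middle terms are
\[
\Ext^1_M(W_M,I_M(1,\chi_{s_i}))=\fX\qquad\text{and}\qquad\Ext^2_M(W_M,I_M(s_i,1))=\fX.
\]
They have the same dimension, so it suffices to prove that $r=0$.

Let $(e,h,f)$ be the standard $\mathfrak{sl}_2$-triple of $M$. Put $n=\lambda_i-\lambda_{i+1}\geq0$ and $\Delta=(h+1)^2+4fe-(n+1)^2$. For $\chi\in\{1,\chi_{s_i}\}$, $\varphi\in\fX$ and $\zeta\in Z_M$, evaluation at the identity shows that on $\Ind_{B\cap M}^M(\delta_\lambda\chi\otimes E_\varphi)$ we have
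\begin{equation}\label{Casimir}
\Delta=2(n+1)\,d\varphi(h)\,\epsilon,\qquad\zeta-\delta_\lambda(\zeta)=\delta_\lambda(\zeta)\varphi(\zeta)\,\epsilon.
\end{equation}
Call $\Delta$ and the $\zeta-\delta_\lambda(\zeta)$ the \emph{central operators}. They commute with $M$ and kill $W_M$. They also kill $\Sigma_M^+$, because they kill its socle $S_M$, which occurs only once.

Let $R$ be an extension of $W_M$ by $\Sigma_M^+$. A central operator acts on $R$ through a map $W_M\to\Sigma_M^+$. By Theorem~\ref{theo: GL2 input} every such map is zero. So the central operators kill $R$. We use this twice.

First, let $\varphi=r([R])\in\fX$. By (\ref{Casimir}), the central operators act on $R/\St_M^{\an}$ through the non-zero map $W_M\twoheadrightarrow L_M\subset Q_M$, multiplied by $2(n+1)d\varphi(h)$ or by $\delta_\lambda(\zeta)\varphi(\zeta)$. Hence $d\varphi(h)=0$ and $\varphi|_{Z_M}=0$, so $\varphi$ is smooth. Then $r([R])$ is pushed forward from the self-extension $L_M\otimes i_{B\cap M}^M(\chi_{s_i}\otimes E_\varphi)$ of $W_M$. It therefore dies in $\Ext^1_M(W_M,Q_M/L_M)$, and $R$ is pushed forward from an extension $R'\subset R$ of $W_M$ by $\Sigma_M$.

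Second, write $\overline{\Ext}{}^1$ for extensions on which $Z_M$ acts by $\delta_\lambda$. By (\ref{alg ss}) and (\ref{Borel}),
\[
\overline{\Ext}{}^1(S_M,S_M)=\overline{\Ext}{}^1(S_M,I_M(s_i,1))=\overline{\Ext}{}^1(L_M,L_M)=0,\qquad\dim\overline{\Ext}{}^1(S_M,L_M)=1.
\]
So $\overline{\Ext}{}^1(S_M,\Sigma_M)$ has dimension at most one. One of its elements is the preimage in $J_M$ of $L_M\otimes i_{B\cap M}^M1$. Since $d\psi_i(h)\ne0$, formula (\ref{Casimir}) shows that $\Delta$ maps this preimage onto its subobject $S_M$. Thus $\Delta$ is non-zero on every non-split extension in $\overline{\Ext}{}^1(S_M,\Sigma_M)$, and $R'$ must split over $S_M\subset W_M$. So $[R']$ comes from $\overline{\Ext}{}^1(L_M,\Sigma_M)$. Consequently $r([R])$ comes from $\overline{\Ext}{}^1(L_M,L_M)=0$.
\end{proof}

\section{The cup product and the construction}\label{sec: exact}

\subsection{The cup product}

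By Lemma~\ref{lemm: table}(ii) we have $\Ext^k_G(L,\Sigma)=\Ext^k_G(L,\Sigma^+)$ for all $k$. So $\mathbf b,\mathbf D$ is a basis of $\Ext^2_G(L,\Sigma^+)$, and $E\mathbf b$ is the image of $\Ext^2_G(L,S)$. The extension $W_j$ gives an exact sequence
\begin{equation}\label{cup}
\Ext^1_G(V_j,\Sigma^+)\xrightarrow{\ c_j\ }\Ext^2_G(L,\Sigma^+)\longrightarrow\Ext^2_G(W_j,\Sigma^+).
\end{equation}

\begin{prop}\label{prop: cup}
The map $c_j$ is an isomorphism. It takes the image of $\Ext^1_G(V_j,\Sigma)$ onto $E\mathbf b$.
\end{prop}

\begin{proof}
Let $M=M_i$. By Theorem~\ref{theo: Schraen}(ii) and (iii), every class in $\Ext^2_G(L,\Sigma^+)$ comes from $\Ext^2_G(L,\Ind_{P_i}^G\St_M^{\an})$. Pull such a class back to $W_j$. By Lemma~\ref{lemm: W}(ii) and Proposition~\ref{prop: GL2}, it dies in $\Ext^2_G(W_j,\Ind_{P_i}^G\Sigma_M^+)$, hence in $\Ext^2_G(W_j,X_i)$. The constituents of $X_i/\Sigma_i^+$ have types of length at least $2$, so $\Ext^1_G(W_j,X_i/\Sigma_i^+)=0$ by Lemma~\ref{lemm: table}(i). Thus the class already dies in $\Ext^2_G(W_j,\Sigma_i^+)$. The second map of (\ref{cup}) is therefore zero, and $c_j$ is surjective.

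By Lemma~\ref{lemm: table}(iii) and Theorem~\ref{theo: Schraen}(i), the space $\Ext^1_G(V_j,\Sigma)$ is $\Hom_{\rm cont}(\Q_p^\times,E)/E\log_{\sL_j}$. This is a line, and it is the image of $\Ext^1_G(V_j,S)$. By Lemma~\ref{lemm: table}, $\Ext^1_G(V_j,C_1\oplus C_2)$ has dimension at most one. So the source of $c_j$ has dimension at most two, and $c_j$ is bijective. The last claim holds because $\Ext^1_G(V_j,S)\to\Ext^2_G(L,S)$ is bijective by Lemma~\ref{lemm: W}(i).
\end{proof}

\subsection{The representation $\Sigma^{\min}$}

Given $\sL_3\in E$, put
\[
\xi=\mathbf D+\sL_3\mathbf b,\qquad e_j=c_j^{-1}(\xi).
\]
Let $\Sigma^-$ be the extension of $V_1\oplus V_2$ by $\Sigma^+$ with class $(e_1,e_2)$. There is an exact sequence
\begin{equation}\label{key sequence}
0\to\Ext^1_G(L,\Sigma)\to\Ext^1_G(L,\Sigma^-)\xrightarrow{(x_1,x_2)}\Ext^1_G(L,V_1)\oplus\Ext^1_G(L,V_2)\to\Ext^2_G(L,\Sigma^+).
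\end{equation}
The last map sends each of the two lines $\Ext^1_G(L,V_j)$ onto $E\xi$. So its kernel is a line on which both coordinates are non-zero, and $\Ext^1_G(L,\Sigma^-)$ is a plane. We define $\Sigma^{\min}=\Sigma^{\min}(\lambda,\sL_1,\sL_2,\sL_3)$ as the universal extension
\[
0\to\Sigma^-\to\Sigma^{\min}\to L\otimes_E\Ext^1_G(L,\Sigma^-)\to0.
\]

\begin{prop}\label{prop: min}
The representation $\Sigma_i^+/\St^{\an}$ has socle $V_i$, and $e_j$ has non-zero image in $\Ext^1_G(V_j,C_i)$. The representation $\Sigma^{\min}$ has socle $S$, which occurs only once, and it determines $(\sL_1,\sL_2,\sL_3)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm: no quotient}, $v_i^{\an}$ has socle $V_i$. The representation $X_i/\St^{\an}$ is a quotient of $I(1,\chi_{s_i})$, by a subobject with constituents $V_j$, $S$, $C^2_{s_j,1}$ and $L$. By (O2), the subobject $\Ind_{P_j}^G(L_{M_j}\otimes i_{B\cap M_j}^{M_j}\chi_{s_i})$ of $I(1,\chi_{s_i})$ has constituents $L,V_1,V_2,S,C_i$. Its image in $X_i/\St^{\an}$ is therefore an extension of $C_i$ by $V_i$, which is non-split by Lemma~\ref{lemm: no quotient}. This image and $v_i^{\an}$ span $\Sigma_i^+/\St^{\an}$, which proves the first claim. The second follows from $\xi\notin E\mathbf b$, Proposition~\ref{prop: cup} and $\Ext^1_G(V_j,C_j)=0$.

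Neither summand of the socle $V_1\oplus V_2$ of $\Sigma^+/\St^{\an}$ lifts to $\Sigma^+$, by Theorem~\ref{theo: Schraen}(i). So $\Sigma^+$ has socle $S$. The same holds for $\Sigma^-$ because $e_1,e_2\neq0$, and for $\Sigma^{\min}$ by universality. As $S$ occurs once, all these representations and $\St^{\an}$ have only scalar endomorphisms.

Consider an isomorphism between two members of the family. It preserves $\St^{\an}$, which shares no constituent with $\Sigma^{\min}/\St^{\an}$. It also matches the two subobjects $\Sigma^+$. Indeed $\Sigma^+$ has no irreducible locally algebraic quotient, by Lemma~\ref{lemm: no quotient}, while all constituents of $\Sigma^{\min}/\Sigma^+$ are locally algebraic. Now $E\log_{\sL_i}$ is the kernel of $\Ext^1_G(V_i,\St^{\an})\to\Ext^1_G(V_i,\Sigma^+)$, and $Ee_j$ is the kernel of $\Ext^1_G(V_j,\Sigma^+)\to\Ext^1_G(V_j,\Sigma^{\min})$. These lines determine first $\sL_1,\sL_2$ and then $\sL_3$.
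\end{proof}

\begin{rema}\label{rema: same}
In \cite{Qia19}, $\Sigma_i^+$ is defined as the non-split extension of $C_i$ by $\Sigma_i$, and the classes $e_j$ are defined as here. The two copies of $L$ are then added in turn: first along the line $\Ext^1_G(L,\Sigma)$, then by the only remaining non-split extension. By (\ref{key sequence}), this gives our universal extension. So the two families agree, with the same parameters.
\end{rema}

\subsection{The two branches and $\Sigma^{\min,+}$}\label{subsec: branches}

This subsection defines $\Sigma^{\min,+}$ and completes the diagram (\ref{picture}). It is not used in the proof of Theorem~\ref{theo: main}.

By \cite[Section~3.3]{BD20}, $\Sigma_i^+$ has a subrepresentation $Y_i$ of the form
\[
\xymatrix@R=2pt{
&&C^1_{s_js_i,1}\ar@{--}[dr]&\\
S\ar@{-}[r]&C^2_{s_i,1}\ar@{-}[ur]\ar@{-}[dr]&&C_i\\
&&V_i\ar@{-}[ur]&}
\]
(whether the dashed extension splits is irrelevant here). We claim that $\Ext^1_G(V_j,\Sigma^+/Y_i)=0$. By Lemma~\ref{lemm: table}, the only constituent that can contribute is $C^2_{s_j,1}$, and it contributes at most a line. That line is killed by the non-split extension of $V_j$ by $C^2_{s_j,1}$ contained in $Y_j/S$.

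So $e_j$ comes from $Y_i$, and $\Sigma^-$ contains an extension $Y_i'$ of $V_j$ by $Y_i$ in which $V_j$ lies over $C_i$. By \cite[Sections~4.4--4.6]{Bre19}, such a representation extends uniquely to a representation $Y_i''$ with socle $S$ and two more constituents: $C^1_{s_js_i,s_js_i}$, lying over $C_i$, and $C^2_{s_i,s_is_j}$ at the top. As in \cite[Section~6]{Qia19}, $\Sigma^{\min,+}$ is obtained by amalgamating $\Sigma^{\min}$ with $Y_i''$ over $Y_i'$, for $i=1,2$. The four new constituents are distinct and do not occur in $\Sigma^{\min}$. Hence
\begin{equation}\label{plus}
\Sigma^{\min,+}\text{ has socle $S$, and the constituents of }\Sigma^{\min,+}/\Sigma^{\min}\text{ lie in }\Omega^-.
\end{equation}

Put $Y=Y_1'+Y_2'\subset\Sigma^-$. Then $Y/S=Y_1'/S\oplus Y_2'/S$ and $\Sigma^-/(Y+\St^{\an})=v_1^{\an}/V_1\oplus v_2^{\an}/V_2$. Let $y_i:\Ext^1_G(L,\Sigma^-)\to\Ext^1_G(L,v_i^{\an}/V_i)$ be the resulting maps. The following proposition gives the lines ending at the copies of $L$ in (\ref{picture}).

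\begin{prop}\label{prop: two copies}
The plane $\Ext^1_G(L,\Sigma^-)$ has a basis $u_1,u_2$ such that $y_j(u_i)=0$, while $y_i(u_i)$, $x_1(u_i)$ and $x_2(u_i)$ are non-zero.
\end{prop}

\begin{proof}
We first show that $y_1$ and $y_2$ are non-zero on the line $\Ext^1_G(L,\Sigma)$. Put $\fX_i=\Hom_{\rm cont}(M_i/Z,E)$, so that $\fX=\fX_1\oplus\fX_2$. By Lemma~\ref{lemm: W}(ii),
\[
\Ext^1_G(L,v_i^{\an})=\Ext^1_G(L,I_i)=\fX_i,
\]
and $\Ext^1_G(L,V_i)$ is the line of smooth elements. By construction, the connecting map of $\Sigma_i$ sends $\varphi\in\fX_i$ to $\kappa(\psi_i\wedge\varphi)$, up to a sign independent of $i$. The map $\kappa$ kills $\wedge^2\fX_i$, which comes from $I_i$. So we may replace $\psi_i$ by its component $\psi_i'\in\fX_j$. This component is not smooth, since it agrees with $\psi_i$ on the torus of $\mathrm{SL}_2(\Q_p)\subset M_i$. The pair $(\psi_2',\psi_1')\in\fX_1\oplus\fX_2$ is sent to $\kappa(\psi_1'\wedge\psi_2'+\psi_2'\wedge\psi_1')=0$. It therefore lifts to an element of $\Ext^1_G(L,\Sigma)$, on which both $y_i$ are non-zero.

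Next suppose that $y_1(u)=y_2(u)=0$. The other constituents of $\Sigma^-/Y$ have types of length at least $2$, so $u$ comes from $\Ext^1_G(L,Y)$. Projecting to $Y_i'/S$, we see that $x_j(u)$ lifts to $\Ext^1_G(L,Y_i'/S)$. If $x_j(u)\neq0$, then $\xi$ dies in $\Ext^2_G(L,\Sigma^+/S)$, which contradicts $\xi\notin E\mathbf b$. So $u\in\Ext^1_G(L,\Sigma)$, and $u=0$ by the first paragraph.

The targets of the $y_i$ are lines by Lemma~\ref{lemm: table}(i), so $(y_1,y_2)$ is an isomorphism. Let $u_i$ span $\ker y_j$. By the first paragraph $u_i\notin\Ext^1_G(L,\Sigma)$, so $x_1(u_i)$ and $x_2(u_i)$ are non-zero by (\ref{key sequence}).
\end{proof}

\section{Local-global compatibility}\label{sec: global}

We keep the hypotheses of Theorem~\ref{theo: global} and put
\[
\Pi=\widehat S(U^p,E)^{\an}\otimes\eta^{-1},\qquad\mathcal M=\Hom_G(S,\Pi[\fm]).
\]
Let $\mathcal H=E[U^p\backslash\mathbb G(\mathbb A^{\infty,p})/U^p]$ be the full Hecke algebra away from $p$. The algebra $\mathbb T$ maps to its centre. Put $\overline N_0=\overline N\cap\GL_3(\Z_p)$ and $T^+=\{t\in T:t\overline N_0t^{-1}\subset\overline N_0\}$. The monoid $T^+$ acts on $\Pi^{\overline N_0}$ by the operators $v\mapsto\sum_{n\in\overline N_0/t\overline N_0t^{-1}}ntv$.

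\begin{theo}\label{theo: global input}\leavevmode
\begin{enumerate}
\item $\Pi^{\rm alg}$ is semisimple under $G\times\mathcal H$, we have $\Pi^{\rm alg}[\fm]=S\otimes\mathcal M$, and $\mathcal M$ is an absolutely simple $\mathcal H$-module.
\item Every character of $T^+$ occurring in $\Pi[\fm]^{\overline N_0}$ has derivative $\lambda$.
\end{enumerate}
\end{theo}

Part (i) comes from the decomposition of $\Pi^{\rm alg}$ into automorphic representations, each with multiplicity one, and from classical local-global compatibility \cite{Ca14}; see \cite[Section~6.1]{Bre19}. By hypothesis (v), $\mathcal M\otimes\overline{\Q}_p$ is the space of $U^p$-invariants of one irreducible representation of $\mathbb G(\mathbb A^{\infty,p})$. Part (ii) is contained in \cite[Proposition~6.3.4]{Bre19}. It is the only place where non-criticality is used.

\subsection{$p$-arithmetic cohomology}

Let $\mathcal R$ be the category of abstract $E[G]$-modules on which $Z$ acts by $\delta_\lambda$. Take the space of \emph{all} $E$-valued functions on $\mathbb G(\Q)\backslash\mathbb G(\mathbb A^\infty)/U^p$, twisted by $\eta^{-1}$, and let $\mathcal E$ be its largest submodule in $\mathcal R$. For $V\in\mathcal R$ put
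\[
\bH^k(V)=\Ext^k_{\mathcal R}(V,\mathcal E).
\]
This is a contravariant $\delta$-functor with values in $\mathcal H$-modules.

The double coset space is a finite disjoint union of orbits $\Gamma_a\backslash G$. Since $\mathbb G(\mathbb R)$ is compact, the image $\overline\Gamma_a$ of $\Gamma_a$ in $G/Z$ is discrete and cocompact. Let $\vartheta_a$ be the character of $\Gamma_aZ$ equal to $\eta^{-1}$ on $\Gamma_a$ and to $\delta_\lambda$ on $Z$. An orbit for which no such character exists contributes nothing to $\mathcal E$, and we discard it. Then $\mathcal E$ is the sum of the modules coinduced from the $\vartheta_a$, and Shapiro's lemma gives
\begin{equation}\label{Shapiro}
\bH^k(V)=\bigoplus_aH_k(\overline\Gamma_a,V\otimes\vartheta_a^{-1})^*,
\end{equation}
where $*$ is the algebraic dual.

\begin{lemm}\label{lemm: basic}\leavevmode
\begin{enumerate}
\item If $K\subset G$ is compact open and $V\in\mathcal R$ is compactly induced from $KZ$, then $\bH^k(V)=0$ for $k>0$.
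\item If $V\in\mathcal R$ is admissible locally analytic and $\bH^0(V)$ is finite-dimensional, then $\bH^0(V)$ is the space $\Hom_G(V,\Pi)$ of continuous maps.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) The group $\overline\Gamma_a$ acts on $G/KZ$ with finitely many orbits and finite stabilizers. So $V\otimes\vartheta_a^{-1}$ is a finite sum of modules induced from finite subgroups, and has no higher homology.

(ii) The map $\bigoplus_{\gamma\in\overline\Gamma_a}V\to V$ whose cokernel is the $H_0$ in (\ref{Shapiro}) is a continuous map of spaces of compact type. Its cokernel is finite-dimensional. After adding a finite-dimensional space to the source it becomes surjective, hence open \cite[Proposition~8.8]{Sch02}. So every linear form on the cokernel is continuous on $V$. The matrix coefficients of such forms define continuous maps $V\to\Pi$.
\end{proof}

When all the $\bH^k(V)$ are finite-dimensional, let $h^k(V)$ be the generalized $\fm$-eigenspace of $\bH^k(V)$. On such $V$, the $h^k$ again form a $\delta$-functor with values in $\mathcal H$-modules. Call $V$ \emph{negligible} if all the $\bH^k(V)$ are finite-dimensional and all the $h^k(V)$ vanish. If two terms of a short exact sequence are negligible, so is the third.

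\begin{prop}\label{prop: algebraic}
Let $\pi$ be a smooth representation of $G/Z$ of finite length. Then the $\bH^k(L\otimes\pi)$ are finite-dimensional, and
\[
h^k(L\otimes\pi)=\Ext^k_{G/Z,\rm sm}(\pi,\St_3^\infty)\otimes\mathcal M
\]
compatibly with connecting maps. In particular $h^\bullet(S)$, $h^\bullet(V_j)$ and $h^\bullet(L)$ are one copy of $\mathcal M$ in degree $0$, $1$ and $2$ respectively, and $W_j$ is negligible.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the space of smooth vectors in $\Hom_E(L,\mathcal E)$, that is, the admissible representation formed by the classical forms of weight $L$. For every smooth $\pi$ we have $\bH^0(L\otimes\pi)=\Hom_G(\pi,\mathcal S)$. A representation of finite length has a projective resolution by finite sums of representations $\cInd_{KZ}^G1$. By Lemma~\ref{lemm: basic}(i), $L\otimes\cInd_{KZ}^G1=\cInd_{KZ}^GL$ is acyclic. Hence $\bH^k(L\otimes\pi)=\Ext^k_{G/Z,\rm sm}(\pi,\mathcal S)$, which is finite-dimensional. By Theorem~\ref{theo: global input}(i), the generalized $\fm$-eigenspace of $\mathcal S$ is the direct summand $\St_3^\infty\otimes\mathcal M$. The last assertions follow from the smooth $\Ext$-groups of Section~\ref{subsec: formal} and Lemma~\ref{lemm: W}(i).
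\end{proof}

\subsection{Vanishing for the non-algebraic constituents}

Fix $\delta=\delta_{x\cdot\lambda}\chi_y$ and put $I=\Ind_B^G\delta$. Let $K$ be the Iwahori subgroup of matrices that are upper triangular modulo $p$. Put $T_0=T\cap K$ and $B_0=NT_0Z$, so that $B_0K=B_0\overline N_0$. The elements $z_1=\mathrm{diag}(p,1,1)$ and $z_2=\mathrm{diag}(p,p,1)$ of $T^+$ form a basis of $T/T_0Z$. Put $z=z_1z_2$.

Let $\mathcal U$ be the space of locally analytic functions $f:G\to E$ with compact support modulo $B_0$ such that $f(bg)=\delta(b)f(g)$ for $b\in B_0$. The group $G$ acts by right translation, and $T/T_0Z$ acts by $(\tau_tf)(g)=\delta(t)^{-1}f(tg)$. Let $\mathcal A\subset\mathcal U$ be the Banach space of functions supported on $B_0\overline N_0$ that are given on $\overline N_0\cong\Z_p^3$ by a single convergent power series. It is stable under $KZ$ because $\delta|_{T_0}$ is algebraic. Put $\mathcal C=\cInd_{KZ}^G\mathcal A$ and define $\iota:\mathcal C\to\mathcal U$ by $[g,a]\mapsto ga$. The function $ga$ is supported on $B_0\overline N_0g^{-1}$, which we call the \emph{ball} of the coset $gKZ$.

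For $t\in T^+$ and $a\in\mathcal U$ supported on $B_0\overline N_0$, we have
\begin{equation}\label{subdivide}
\tau_ta=\sum_{n\in\overline N_0/t\overline N_0t^{-1}}nt\,a_n,\qquad a_n(u)=\delta(t)^{-1}a(tut^{-1}n^{-1})\quad(u\in\overline N_0),
\end{equation}
with $a_n$ supported on $B_0\overline N_0$. If $a\in\mathcal A$, then $a_n\in\mathcal A$. The cosets $ntKZ$ make up $KtKZ$ and have disjoint balls. So $\sum_n[nt,a_n]$ is the unique lift of $\tau_ta$ supported on $KtKZ$. By this uniqueness, $U_t[g,a]=\sum_n[gnt,a_n]$ defines a $G$-endomorphism of $\mathcal C$, with $U_tU_{t'}=U_{tt'}$ and $\iota U_t=\tau_t\iota$.

\begin{lemm}[Kohlhaase--Schraen]\label{lemm: Koszul}
The Koszul complex of $U_{z_1}-1$ and $U_{z_2}-1$ on $\mathcal C$ is a resolution of $I$.
\end{lemm}

\begin{proof}
By the Iwasawa decomposition, $G$ is the disjoint union of the open sets $tB_0\GL_3(\Z_p)$ for $t\in T/T_0Z$. So $\mathcal U$ is a free $E[T/T_0Z]$-module, and $f\mapsto\sum_t\tau_tf$ identifies its coinvariants with $I$. The Koszul complex of the $\tau_{z_m}-1$ on $\mathcal U$ is thus a resolution of $I$. The operator $U_z$ is the identity on the Koszul homology of $\mathcal C$, so inverting $U_z$ does not change that homology. It remains to see that $\iota$ induces an isomorphism $\mathcal C[U_z^{-1}]\to\mathcal U$.

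The space $\mathcal U$ is generated under $G$ by functions $a$ supported on $B_0\overline N_0$. For such an $a$, take $t=z^m$ in (\ref{subdivide}). When $m$ is large, all the $a_n$ lie in $\mathcal A$. This proves surjectivity.

Let $c=\sum_r[g_r,a_r]$ lie in $\ker\iota$. The element $U_z^mc$ is supported on cosets $g_rnz^mKZ$ with $n\in\overline N_0$. Suppose that the balls of $g_rnz^mKZ$ and $g_{r'}n'z^mKZ$ meet. Multiplying $n$ and $n'$ on the right by suitable elements of $z^m\overline N_0z^{-m}$, which changes neither coset, we get $b:=(g_rn)^{-1}g_{r'}n'\in B_0$. This element lies in a compact subset of $B_0$ that depends only on $c$. Conjugation by $z^{-1}$ contracts $N$. So $z^{-m}bz^m\in KZ$ once $m$ exceeds a bound depending only on $c$, and then the two cosets coincide. For such $m$, distinct cosets in the support of $U_z^mc$ have disjoint balls. Hence $\iota(U_z^mc)=0$ forces $U_z^mc=0$.
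\end{proof}

\begin{lemm}\label{lemm: principal series}
If $x\ne1$, then $I=I(x,\chi_y)$ is negligible.
\end{lemm}

\begin{proof}
By Lemmas~\ref{lemm: Koszul} and~\ref{lemm: basic}(i), $\bH^\bullet(I)$ is the Koszul cohomology of $U_{z_1}-1$ and $U_{z_2}-1$ on $\bH^0(\mathcal C)$. By (\ref{Shapiro}), $\bH^0(\mathcal C)$ is the algebraic dual of a Banach space $\mathcal B$, a finite sum of coinvariants of $\mathcal A$ under finite groups. For $t=z$, the maps $a\mapsto a_n$ restrict a power series to a strictly smaller polydisc. So $U_z$ is compact on $\mathcal B$. By Riesz theory \cite{Ser62}, $\mathcal B$ is the sum of a finite-dimensional space on which $U_z-1$ is nilpotent and a space on which it is invertible. The same then holds for $\bH^0(\mathcal C)$.

Only the finite-dimensional summand contributes to the Koszul cohomology, so the $\bH^k(I)$ are finite-dimensional. Decompose this summand under the commutative algebra $\mathbb T[U_{z_1},U_{z_2}]$. If some $h^k(I)$ is non-zero, the summand contains a non-zero vector killed by $\fm$, $U_{z_1}-1$ and $U_{z_2}-1$. By Lemma~\ref{lemm: basic}(ii), this vector is a non-zero continuous map $\phi:I\to\Pi[\fm]$.

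View compactly supported functions on $\overline N$ as elements of $I$. Give the monomial $u_{12}^au_{23}^bu_{13}^c$ the height $a+b+2c$. Right translation by $\overline N$ changes a monomial by terms of smaller height. Since $\mathcal A$ generates $I$ and polynomials are dense in $\mathcal A$, there is a monomial $q$ with $v:=\phi(q1_{\overline N_0})\ne0$. Choose $q$ of minimal height. By $G$-equivariance, $\phi$ kills $q'1_{t\overline N_0t^{-1}n}$ for all $t\in T$, $n\in\overline N$ and all $q'$ of smaller height. In particular $v$ is fixed by $\overline N_0$. We have $t(q1_{\overline N_0})=(\delta\delta_{-\mu})(t)\,q1_{t\overline N_0t^{-1}}$, where $\mu$ is a possibly empty sum of roots of $\overline N$. It follows that
\[
\sum_{n\in\overline N_0/t\overline N_0t^{-1}}ntv=(\delta\delta_{-\mu})(t)\,v\qquad(t\in T^+).
\]
This character has derivative $x\cdot\lambda-\mu\le x\cdot\lambda<\lambda$, which contradicts Theorem~\ref{theo: global input}(ii).
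\end{proof}

\begin{prop}\label{prop: negligible}
Every representation in $\Omega^-$ is negligible.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm: principal series}, (O1) and descending induction on $|x|$, each $F(x,\chi_y)$ with $x\neq1$ is negligible. Suppose that it has two constituents $C$ and $C'$. By (O3), there is a negligible extension of $C$ by $C'$ and also one of $C'$ by $C$. This gives maps
\[
\bH^{k-1}(C')\to\bH^k(C),\qquad\bH^{k-1}(C)\to\bH^k(C')
\]
whose cokernels are finite-dimensional with zero $\fm$-part. Induction on $k$, starting from $\bH^{-1}=0$, finishes the proof.
\end{proof}

\subsection{Proof of the main theorem}

By Propositions~\ref{prop: algebraic} and~\ref{prop: negligible}, $h^\bullet(X)$ is defined for every locally analytic representation $X\in\mathcal R$ of finite length with constituents in $\Omega$. Moreover $h^0$ vanishes on $\Omega\setminus\{S\}$. Suppose that $X$ contains $S$ and that $S$ occurs only once in $X$. Then restriction $h^0(X)\to h^0(S)=\mathcal M$ is injective. In particular $\fm$ kills $h^0(X)$, so Lemma~\ref{lemm: basic}(ii) gives
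\begin{equation}\label{h0}
\Hom_G(X,\Pi[\fm])=h^0(X)\subset\mathcal M.
\end{equation}

Suppose in addition that $h^0(X)=\mathcal M$. Sending an extension to its connecting map defines a linear form
\[
\theta_{X,j}:\Ext^1_G(V_j,X)\longrightarrow\Hom_{\mathcal H}(h^0(X),h^1(V_j))\cong\mathrm{End}_{\mathcal H}(\mathcal M)=E.
\]
It has two properties.
\begin{itemize}
\item[(a)] It is non-zero on the image of $\Ext^1_G(V_j,S)$, by Proposition~\ref{prop: algebraic}.
\item[(b)] Let $X'$ be the extension of $V_1\oplus V_2$ by $X$ with class $(a_1,a_2)$. Then $h^0(X')=\mathcal M$ if $\theta_{X,1}(a_1)=\theta_{X,2}(a_2)=0$, and $h^0(X')=0$ otherwise. This is the long exact sequence of $h^\bullet$.
\end{itemize}

\begin{theo}\label{theo: main}
There is a triple $(\sL_1^\circ,\sL_2^\circ,\sL_3^\circ)\in E^3$ with the following property. Let $X$ be a representation of finite length with a central character that contains $\Sigma^{\min}(\lambda,\sL_1,\sL_2,\sL_3)$, the constituents of the quotient being in $\Omega^-$. If $(\sL_1,\sL_2,\sL_3)=(\sL_1^\circ,\sL_2^\circ,\sL_3^\circ)$, then restriction $\Hom_G(X,\Pi[\fm])\to\Hom_G(S,\Pi[\fm])$ is an isomorphism. Otherwise $\Hom_G(X,\Pi[\fm])=0$.
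\end{theo}

\begin{proof}
The functors $h^0$ and $h^1$ vanish on $L$ and on $\Omega^-$. So $h^0(X)=h^0(\Sigma^-)\subset h^0(\Sigma^+)$, and by (\ref{h0}) it suffices to compute $h^0(\Sigma^-)$.

\emph{The invariants $\sL_1$ and $\sL_2$.} Since $\St^{\an}/S$ is negligible, $h^0(\St^{\an})=\mathcal M$. By Theorem~\ref{theo: Schraen}(i) and (a), $\theta_{\St^{\an},i}$ is a linear form on $\Hom_{\rm cont}(\Q_p^\times,E)$ that does not kill $\mathrm{val}_p$. So it kills $\log_{\sL_i}$ for exactly one value $\sL_i=\sL_i^\circ$. The quotient of $\Sigma^+$ by the preimage of $V_1\oplus V_2\subset\Sigma^+/\St^{\an}$ is negligible. By (b), $h^0(\Sigma^+)=\mathcal M$ if $(\sL_1,\sL_2)=(\sL_1^\circ,\sL_2^\circ)$, and $h^0(\Sigma^+)=0$ otherwise. Assume from now on that we are in the first case.

\emph{The invariant $\sL_3$.} By Proposition~\ref{prop: cup} and its proof, $c_j^{-1}(\mathbf b)$ spans the image of $\Ext^1_G(V_j,S)$. By (a), the equation
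\begin{equation}\label{linear equation}
\theta_{\Sigma^+,j}(e_j)=\theta_{\Sigma^+,j}(c_j^{-1}\mathbf D)+\sL_3\,\theta_{\Sigma^+,j}(c_j^{-1}\mathbf b)=0
\end{equation}
has exactly one solution $\sL_3$ for each $j$. In view of (b), it remains to check that the two solutions agree.

Fix any $\sL_3$. By (\ref{key sequence}), there is an extension $R$ of $L$ by $\Sigma^-$ on which $x_1$ and $x_2$ are both non-zero. Put $W_0=R/\Sigma^+$. For each $j$ there is an exact sequence $0\to V_j\to W_0\to W_i\to0$. As $W_i$ is negligible, the restriction $h^1(W_0)\to h^1(V_j)$ is an isomorphism. The map $\theta_{\Sigma^+,j}(e_j)$ is the composite of this isomorphism with the connecting map $h^0(\Sigma^+)\to h^1(W_0)$ of $R$. That connecting map does not depend on $j$. So (\ref{linear equation}) holds for $j=1$ if and only if it holds for $j=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo: global}]
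By (\ref{plus}), Theorem~\ref{theo: main} applies to $X=\Sigma^{\min,+}(\lambda,\sL_1,\sL_2,\sL_3)$. For the triple $(\sL_1^\circ,\sL_2^\circ,\sL_3^\circ)$ it gives the asserted isomorphism. The evaluation map $X\otimes\mathcal M\to\Pi[\fm]$ is then injective on the socle $S\otimes\mathcal M$, hence injective, and $\mathcal M\neq0$. For every other triple there is no non-zero map $X\to\Pi[\fm]$. Twisting by $\eta$ gives the theorem.
\end{proof}

\end{document}
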